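\documentclass[12pt]{article}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem*{mainthm}{Theorem}

\newcommand{\G}{\mathbf{G}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Hc}{\mathrm{H}_c}
\newcommand{\Rgc}{\mathrm{R}\Gamma_c}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\exc}{\chi_{\mathrm{exc}}}

\begin{document}

\title{Coxeter orbits and geodesics in Brauer trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Dudas on the principal $\ell$-block of a finite reductive group $\G(\mathbb{F}_q)$, when the order of $q$ modulo $\ell$ is the Coxeter number. It states that, in the absence of torsion, the Coxeter Deligne-Lusztig variety yields the Rickard complex of the Brauer tree. The components of the differential trace walks in the tree, and these walks are too short to leave a geodesic. From the theory of cyclic blocks we need only the characters of the projective modules. Combined with two known facts on cuspidal modules, the same argument removes the assumption on the torsion.
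\end{abstract}

\section*{Introduction}

Let $G=\G^F$ be a finite reductive group with $\G$ quasi-simple, and let $\ell$ be a prime modulo which the order of $q$ is the Coxeter number. We work over a large enough finite extension $\Lambda$ of $\mathbb{Z}_\ell$. The principal block $b$ of $\Lambda G$ has cyclic defect groups. It therefore has a Brauer tree, and with it a tilting complex constructed by Rickard \cite{Ri1}. A second complex comes from the Deligne-Lusztig variety $\Y(\dot c)$ of a Coxeter element $c$.

Lusztig \cite{Lu} computed the unipotent part of the cohomology of this variety with coefficients of characteristic zero, and Hiss, L\"ubeck and Malle \cite{HLM} predicted how to read the tree from it. Dudas \cite{Du1} proved their prediction, and compared the two complexes, under the following hypothesis:
\begin{center}
\textbf{(S)}\qquad There is no $\Lambda$-torsion in $b\Hc^\bullet(\Y(\dot c),\Lambda)$.
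\end{center}

\begin{mainthm}[{Dudas \cite[Theorem B]{Du1}}]
Assume $\mathrm{(S)}$ and let $r$ be the length of $c$. Then $b\Rgc(\Y(\dot c),\Lambda)[r]$ and the Rickard complex of the Brauer tree of $b$ are homotopy equivalent.
\end{mainthm}

We give a new proof of this result in its precise form \cite[Theorem 4.1]{Du1}, which describes each generalized eigenspace of the Frobenius. The shape of the tree is not assumed and is part of the conclusion (see Theorem \ref{main}).

The original proof first classifies the non-cuspidal simple modules. It then reduces each eigenspace by two inductions, one from each end of the complex, keeping track of kernels, cokernels and their torsion. Another approach to a perfect complex with two cohomology groups is to view it as a truncated projective resolution and to follow Green's walk around the tree \cite{Gr}. For this we refer to \cite{Du3} and to the work of Craven, Dudas and Rouquier, whose result \cite[Lemma 4.20]{CDR} is the closest we know to our Proposition \ref{geodesic}. That approach relies on the submodule structure of the projective modules. It also requires control of the lattice in top degree, which is not determined by its character.

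Our argument needs none of this. It consists of three observations on a minimal representative of an eigenspace with cohomology in degrees $0$ and $d>0$:
\begin{itemize}
\item a chain of non-zero components of the differential can begin or end only where there is cohomology;
\item a chain from degree $0$ to degree $d$ gives $d+1$ edges connecting two nodes at distance $d+1$, hence the geodesic between them;
\item consequently no indecomposable projective module occurs in two degrees, and the terms can be read from the Euler characteristic.
\end{itemize}
We keep from \cite{Du1} the decomposition into eigenspaces, the construction of the edges at the exceptional node, and the idea of comparing degrees with distances in the tree. The other edges are obtained by the classical method of Harish-Chandra induction of projective modules.

Hypothesis (S) is now known to hold. Type $A$ is due to Bonnaf\'e and Rouquier \cite{BR2}. In general, Dudas \cite{Du2} deduced it from the shape of the tree, which Dudas and Rouquier \cite{DR} then determined by a computation in the stable category. Our method also replaces these two steps (see Theorem \ref{uncond}). Recently, Eteve \cite{Et} has proved the vanishing of self-extensions for the cohomology complexes of suitable roots of the full twist, and Muller \cite{Mu} has computed the Alvis-Curtis dual of the complex for Coxeter elements. These two results do not describe the terms of the complex, and we do not use them.

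The paper has four sections. The first contains the algebraic argument, valid for any block with cyclic defect groups. In Section 2 we state the results in characteristic zero that we use. The theorem is proved in Section 3. In Section 4, which is not needed for that proof, we dispense with (S).

\section{Preliminaries}

Let $H$ be a finite group. Let $K$ be a finite extension of $\mathbb{Q}_\ell$, large enough for $H$, with ring of integers $\Lambda$ and residue field $k$. Modules are finitely generated. For a module or complex $M$ over $\Lambda H$ we put $KM=K\otimes_\Lambda M$ and $\overline M=k\otimes_\Lambda M$. The character of a $\Lambda H$-module $M$ is denoted by $[M]$.

\subsection{Minimal complexes}\label{minimal}

Let $C$ be a bounded complex of projective $\Lambda H$-modules. We fix a decomposition of each term into indecomposable modules, which we call the \emph{summands} of $C$. The differential has a component $P\to Q$ for each pair of summands in consecutive degrees. We say that $C$ is \emph{minimal} if no component is an isomorphism. An invertible component allows one to split off a contractible complex, so every $C$ is homotopy equivalent to a minimal complex.

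Assume that $C$ is minimal. For each summand $P$, the module $\overline P$ is indecomposable, projective and injective, and its head and socle are isomorphic simple modules. By Nakayama's lemma no component $\overline P\to\overline Q$ is invertible. Hence none is injective or surjective, and it follows that
\begin{equation}\label{radsoc}
\text{the differential of $\overline C$ kills the socles and has image in the radicals.}
\end{equation}

We draw an \emph{arrow} from $P$ to $Q$ when the component $\overline P\to\overline Q$ is non-zero. In that case $[P]$ and $[Q]$ have a common irreducible constituent. A summand is an \emph{end} if no arrow leaves it or if no arrow reaches it. As $C$ is bounded, every summand lies on a chain of consecutive arrows, possibly of length zero, whose first and last terms are ends. The next lemma extends a familiar property of the extreme terms of a minimal complex.

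\begin{lem}\label{ends}
Let $P$ be an end of a minimal complex $C$, lying in degree $n$. Assume that its head $S$ is not a composition factor of the torsion of $\HH^\bullet(C)$. Then $KP$ and $\HH^n(KC)$ have a common irreducible constituent.
\end{lem}

\begin{proof}
If no arrow leaves $P$, then $\overline P$ consists of cocycles. By \eqref{radsoc} the projection $\overline C{}^{\,n}\to\overline P\to S$ kills the coboundaries, so $S$ is a quotient of $\HH^n(\overline C)$. If no arrow reaches $P$, then $\overline P$ contains no non-zero coboundary. By \eqref{radsoc} its socle consists of cocycles, so $S$ is a submodule of $\HH^n(\overline C)$.

In both cases the complex of free $\Lambda$-modules $D=\Hom_{\Lambda H}(P,C)$ satisfies $\HH^n(\overline D)\neq0$. Its cohomology $\Hom_{\Lambda H}(P,\HH^\bullet(C))$ is torsion-free by assumption. Therefore $\HH^n(KD)\neq0$.
\end{proof}

\subsection{Brauer trees and Rickard complexes}\label{trees}

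Let $b$ be a block of $\Lambda H$ with non-trivial cyclic defect groups, and let $\exc$ be the sum of its exceptional characters. The \emph{nodes} of $b$ are $\exc$ and the non-exceptional irreducible characters. We use only the following part of the theory of Brauer and Dade \cite{Da}: the character of an indecomposable projective $\Lambda Hb$-module is the sum of two distinct nodes, and the graph having these modules as edges is a tree, the \emph{Brauer tree}.

Match each edge with its node farther from $\exc$, and order the nodes by their distance from $\exc$. The matrix of multiplicities of the non-exceptional nodes in the edges is then unitriangular. Thus
\begin{equation}\label{indep}
\text{the non-exceptional parts of the characters of the edges are linearly independent.}
\end{equation}

Let $\chi$ be a non-exceptional node and let $\exc=v_0,v_1,\dots,v_{d+1}=\chi$ be the geodesic from $\exc$ to $\chi$. Denote by $E_n$ the edge with character $v_n+v_{n+1}$. For $1\leq n\leq d$, the $\Lambda$-module $\Hom_{\Lambda H}(E_{n-1},E_n)$ is free of rank one, and we choose a generator $f_n$. Its reduction $\overline{f_n}$ is non-zero. Moreover $f_{n+1}f_n=0$, since $[E_{n-1}]$ and $[E_{n+1}]$ are disjoint. We obtain a complex
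\[
R(\chi)\,=\,\big(0\longrightarrow E_0\xrightarrow{\ f_1\ }E_1\xrightarrow{\ f_2\ }\cdots\xrightarrow{\ f_d\ }E_d\longrightarrow0\big)
\]
with $E_n$ in degree $n$. Up to isomorphism it does not depend on the generators. The \emph{Rickard complex} of the tree is $\bigoplus_\chi R(\chi)$, where $\chi$ runs over the non-exceptional nodes \cite[Section 4]{Ri1}.

\subsection{Recognizing a Rickard complex}

\begin{prop}\label{geodesic}
Let $C$ be a minimal complex of $\Lambda Hb$-modules with torsion-free cohomology.
\begin{itemize}
\item[$\mathrm{(i)}$] If $\HH^n(KC)=0$ for all $n\neq0$, then $C$ is concentrated in degree $0$.
\item[$\mathrm{(ii)}$] Let $d\geq1$ and let $\chi$ be a node at distance $d+1$ from $\exc$. Assume that $\HH^d(KC)$ has character $\chi$, that all constituents of $\HH^0(KC)$ are exceptional, and that $\HH^n(KC)=0$ for $n\neq0,d$. Then $C\simeq R(\chi)$.
\end{itemize}
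\end{prop}

\begin{proof}
In case (i), all ends lie in degree $0$ by Lemma \ref{ends}, hence so do all summands. In case (ii), the lemma gives:
\begin{equation}\label{star}
\text{each end is an edge at $\exc$ in degree $0$, or an edge at $\chi$ in degree $d$.}
\end{equation}
So $C$ is concentrated in degrees $0,\dots,d$. The summands in degrees $0$ and $d$ are then ends, and are edges at $\exc$ and at $\chi$ respectively.

We use the notation $v_n$, $E_n$, $f_n$ of Section \ref{trees}. By \eqref{star}, a summand in degree $n$ with $0<n<d$ is the term $Q_n$ of a chain of arrows $Q_0\to Q_1\to\cdots\to Q_d$. Put $w_0=\exc$ and $w_{d+1}=\chi$, and for $1\leq i\leq d$ let $w_i$ be a node common to $Q_{i-1}$ and $Q_i$. The nodes $w_i$ and $w_{i+1}$ both lie on $Q_i$, so they are at distance at most one. But $w_0$ and $w_{d+1}$ are at distance $d+1$. Hence $w_i=v_i$ for all $i$, and $Q_n\simeq E_n$.

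The edges $E_1,\dots,E_{d-1}$ are distinct and contain neither $\exc$ nor $\chi$, and no edge contains both of these nodes. Therefore no edge occurs in two different degrees of $C$. Now the virtual characters
\[
\sum_n(-1)^n[C^n]=\sum_n(-1)^n[\HH^n(C)]\qquad\text{and}\qquad\sum_n(-1)^n[E_n]
\]
have the same non-exceptional part $(-1)^d\chi$. By \eqref{indep} we conclude that $C^n\simeq E_n$ for $0\leq n\leq d$.

It remains to consider the differentials $a_nf_n:E_{n-1}\to E_n$, where $a_n\in\Lambda$. The image $N$ of $f_n$ is a lattice with character $v_n$. It consists of cocycles, so $N/a_nN$ embeds in $\HH^n(C)$. Since $v_n$ does not occur in $\HH^n(KC)$, the module $N/a_nN$ is torsion. It is therefore zero, and $a_n$ is a unit.
\end{proof}

\section{The Coxeter variety and the principal $\ell$-block}

This section fixes the notation and states the results we take from the literature. They are the classical starting point of \cite{Du1} as well, and involve only ordinary characters.

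\subsection{The Coxeter case}

Let $\G$ be a quasi-simple group over $\overline{\mathbb{F}}_p$ and let $F$ be an isogeny of $\G$, some power of which is a Frobenius endomorphism. Let $\delta\geq1$ be minimal such that $F^\delta$ defines a split structure, say over $\mathbb{F}_{q^\delta}$. Fix an $F$-stable Borel subgroup $\B=\T\U$, where $\T$ is an $F$-stable maximal torus with Weyl group $W$. A Coxeter element $c$ is a product of $r$ simple reflections, one from each $F$-orbit. Given an $F^\delta$-stable representative $\dot c$, the varieties
\[
\Y=\Y(\dot c)=\{g\U\mid g^{-1}F(g)\in\U\dot c\U\}\quad\text{and}\quad
\X=\{g\B\mid g^{-1}F(g)\in\B c\B\}
\]
have dimension $r$ and carry commuting actions of $G=\G^F$ and $F^\delta$.

Let $h$ be the Coxeter number of $(W,F)$. As in \cite{Du1}, we assume that $\ell$ does not divide $p|W^F|$ and that $q$ has order $h$ modulo $\ell$. For Suzuki and Ree groups the last condition is replaced by $\ell\mid|\T^{cF}|$. The Sylow $\ell$-subgroups of $G$ are then cyclic. If $I$ is a proper $F$-stable set of simple reflections, the order formula shows that the corresponding Levi subgroup $L_I=\mathbf{L}_I^F$ has order prime to $\ell$. We write $\mathrm{R}_{L_I}^G$ and ${}^*\mathrm{R}_{L_I}^G$ for Harish-Chandra induction and restriction, and $b$ for the principal block of $\Lambda G$.

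\subsection{Eigenspaces of the Frobenius}

Let $\Sigma$ be the set of eigenvalues of $F^\delta$ on $\Hc^\bullet(\X,K)$. The following statements are taken from \cite{Lu}; see in particular Theorem 6.1, Table 7.3 and, for (iii), Corollary 2.10 of that paper.

\begin{thm}[Lusztig]\label{lusztig}
\leavevmode
\begin{itemize}
\item[$\mathrm{(i)}$] The action of $F^\delta$ on $\Hc^\bullet(\X,K)$ is semisimple. Its eigenspaces afford pairwise distinct irreducible characters $\chi_\lambda$, for $\lambda\in\Sigma$. The degree in which $\chi_\lambda$ occurs is $r+d(\lambda)$ for some $d(\lambda)\geq0$.
\item[$\mathrm{(ii)}$] If $d(\lambda)>0$, then $\chi_\lambda$ is not cuspidal, $q^{-\delta}\lambda\in\Sigma$ and $d(q^{-\delta}\lambda)=d(\lambda)-1$.
\item[$\mathrm{(iii)}$] Let $I$ be a maximal proper $F$-stable set of simple reflections. There is a Coxeter variety $\X_I$ of $\mathbf{L}_I$, of dimension $r-1$, such that
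\[
{}^*\mathrm{R}_{L_I}^G\,\Hc^i(\X,K)\,=\,\Hc^{i-1}(\X_I,K)+\Hc^{i-2}(\X_I,K)(-1)
\]
in the Grothendieck group of representations of $L_I\times\langle F^\delta\rangle$. The twist $(-1)$ multiplies $F^\delta$ by $q^\delta$.
\end{itemize}
\end{thm}

Up to universal homeomorphism, $\X_I$ is a product of Coxeter varieties of quasi-simple groups \cite[1.18]{Lu}, and unipotent characters depend only on the adjoint group \cite[Proposition 7.10]{DL}. By the K\"unneth formula, (i) and (ii) thus give:
\begin{itemize}
\item[(iv)] The $KL_I$-module $\Hc^\bullet(\X_I,K)$ is multiplicity-free. If $\lambda$ is an eigenvalue of $F^\delta$ on it in a degree greater than $\dim\X_I$, then $q^{-\delta}\lambda$ is an eigenvalue too.
\end{itemize}

\subsection{Characters of the block}\label{chars}

We need three properties of $b$. The first two come from \cite[Theorem 5.24]{BMM} and \cite[Theorem 6.2 and Corollary 9.9]{DL}, and the third is read from \cite[Table 7.3]{Lu}.
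\begin{itemize}
\item[(a)] The non-exceptional characters of $b$ are the $\chi_\lambda$. The exceptional ones are not unipotent.
\item[(b)] The module $b\Hc^i(\Y,K)$ is the direct sum of $\Hc^i(\X,K)$ and of a module with exceptional constituents, which is zero for $i\neq r$.
\item[(c)] The elements of $\Sigma\subset\Lambda$ have pairwise distinct images in $k$.
\end{itemize}

\section{Determination of the tree and of the complex}

To apply Proposition \ref{geodesic}(ii) we must know that $\chi_\lambda$ lies at distance $d(\lambda)+1$ from $\exc$. Harish-Chandra induction provides all the edges of the required path but the first, which comes from Proposition \ref{geodesic}(i).

\subsection{Edges between unipotent characters}

\begin{lem}\label{hc}
Let $\lambda\in\Sigma$ with $d(\lambda)>0$, and put $\mu=q^{-\delta}\lambda$. Then $\chi_\mu$ and $\chi_\lambda$ are joined by an edge $P_\lambda$, whose head is not cuspidal.
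\end{lem}

\begin{proof}
Choose a maximal proper $I$ with ${}^*\mathrm{R}_{L_I}^G\chi_\lambda\neq0$. By Theorem \ref{lusztig}(iii), either $\mu$ is an eigenvalue of $F^\delta$ on $\Hc^\bullet(\X_I,K)$, or $\lambda$ is one in degree $r+d(\lambda)-1>\dim\X_I$. By (iv), $\mu$ is an eigenvalue in both cases. Let $\psi$ be an irreducible constituent of its eigenspace.

The character $\psi$ occurs only once in $\Hc^\bullet(\X_I,K)$. Hence it occurs exactly twice in ${}^*\mathrm{R}_{L_I}^G\Hc^\bullet(\X,K)$, with eigenvalues $\mu$ and $\lambda$. All constituents of $\mathrm{R}_{L_I}^G\psi$ are unipotent, so (a) and Frobenius reciprocity give
\[
b\,\mathrm{R}_{L_I}^G\psi=\chi_\mu+\chi_\lambda.
\]
Let $M$ be a $\Lambda L_I$-lattice affording $\psi$. The module $\mathrm{R}_{L_I}^GM$ is induced from a parabolic subgroup of order prime to $\ell$, so $P_\lambda=b\,\mathrm{R}_{L_I}^GM$ is projective. Its character shows that it is indecomposable, and its head is not cuspidal by adjunction.
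\end{proof}

\subsection{Proof of the theorem}

The stabilizers in $G$ of the points of $\Y$ are $p$-groups. Therefore $b\Rgc(\Y,\Lambda)[r]$ is homotopy equivalent to a bounded complex $C$ of finitely generated projective $\Lambda Gb$-modules \cite{Ri2,Rou}. Through this equivalence $F^\delta$ gives an endomorphism $\varphi$ of $C$. The finite $\Lambda$-algebra $\Lambda[\varphi]$ is a product of local rings. By (c), its idempotents yield a decomposition
\[
C\,=\,C'\oplus\bigoplus_{\lambda\in\Sigma}C_\lambda,
\]
where $\overline{C_\lambda}$ is the generalized eigenspace of $\overline\varphi$ for the image of $\lambda$ in $k$. The complex $C_\lambda$ is the \emph{generalized $(\lambda)$-eigenspace} of \cite{Du1}, shifted by $r$.

By (b) and (c), the cohomology of $KC_\lambda$ consists of one copy of $\chi_\lambda$ in degree $d(\lambda)$ and of exceptional characters in degree $0$. That of $KC'$ consists of exceptional characters in degree $0$. We do not need to know the multiplicities of the exceptional characters.

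\begin{thm}\label{main}
Assume $\mathrm{(S)}$.
\begin{itemize}
\item[$\mathrm{(i)}$] The Brauer tree of $b$ has one edge $P_\lambda$ for each $\lambda\in\Sigma$. It joins $\chi_\lambda$ to $\exc$ if $d(\lambda)=0$, and to $\chi_{q^{-\delta}\lambda}$ otherwise.
\item[$\mathrm{(ii)}$] The complex $C'$ is contractible. For $\lambda\in\Sigma$ and $d=d(\lambda)$, the complex $C_\lambda$ is homotopy equivalent to
\[
R(\chi_\lambda)=\big(0\longrightarrow P_{q^{-d\delta}\lambda}\longrightarrow\cdots\longrightarrow P_{q^{-\delta}\lambda}\longrightarrow P_\lambda\longrightarrow0\big),
\]
whose terms lie in degrees $0,\dots,d$ and whose $d$ differentials remain non-zero over $k$.
\end{itemize}
In particular, $b\Rgc(\Y,\Lambda)[r]$ is homotopy equivalent to the Rickard complex.
\end{thm}

\begin{proof}
Replace $C'$ and each $C_\lambda$ by a minimal complex. By (S) their cohomology is torsion-free. Proposition \ref{geodesic}(i) shows that $C'$, and $C_\lambda$ for $d(\lambda)=0$, are projective modules placed in degree $0$. Every edge has a non-exceptional node. Hence $C'=0$, and each such $C_\lambda$ is a single edge $P_\lambda$ with character $\exc+\chi_\lambda$. Thus $C_\lambda=R(\chi_\lambda)$ when $d(\lambda)=0$.

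Now let $\lambda\in\Sigma$ be arbitrary and put $d=d(\lambda)$. The edges just found and those of Lemma \ref{hc} give a path through the distinct nodes
\[
\exc,\ \chi_{q^{-d\delta}\lambda},\ \dots,\ \chi_{q^{-\delta}\lambda},\ \chi_\lambda.
\]
These edges therefore connect all the nodes, so the tree has no others. This proves (i), and shows that $\chi_\lambda$ is at distance $d+1$ from $\exc$. For $d>0$, Proposition \ref{geodesic}(ii) now gives $C_\lambda\simeq R(\chi_\lambda)$.
\end{proof}

In the notation of \cite{Du1} we have $d(\lambda_j)=j-m_{\zeta_j}$ and $P_{\lambda_j}=P_j$. So (i) is the conjecture of Hiss, L\"ubeck and Malle, and (ii) contains \cite[Theorem 4.1]{Du1}.

\section{On the torsion-free assumption}

We finally show that (S) can be dropped. The result is known by \cite{Du2} and \cite{DR}. As in \cite{Du2} and \cite{CDR}, the idea is to combine the following two facts, neither of which depends on the shape of the tree.

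\begin{itemize}
\item[\textbf{(T)}] The torsion of $b\Hc^\bullet(\Y,\Lambda)$ is a cuspidal $\Lambda G$-module.
\item[\textbf{(M)}] If $S$ is a simple cuspidal $kG$-module, then $\Hom_{D^b(kG)}(S,\Rgc(\Y,k)[i])=0$ for $i\neq r$.
\end{itemize}

Property (T) is proved in \cite[Section 2]{Du2} for the quotient of $\Y$ by the $\ell'$-part of $\T^{cF}$. This quotient has the same cohomology as $\Y$ after cutting by $b$ \cite[Section 9]{BR1}. Property (M) is a case of \cite[Proposition 8.10]{BR1}, which gives this vanishing for any simple module $S$ such that $\mathrm{RHom}_{kG}(S,\Rgc(\Y(\dot v),k))=0$ for all $v<c$. Each such $v$ lies in a proper $F$-stable standard parabolic subgroup of $W$. Its complex is therefore Harish-Chandra induced, and the condition holds when $S$ is cuspidal.

\begin{lem}\label{variant}
In Proposition \ref{geodesic}, torsion-freeness may be replaced by the following condition on each composition factor $S$ of the torsion of $\HH^\bullet(C)$: the projective cover of $S$ does not occur in $C$ outside degree $0$ and, in case $\mathrm{(ii)}$, it is an edge at $\exc$.
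\end{lem}

\begin{proof}
Torsion-freeness was used twice. It first served to locate the ends. An end whose head is such an $S$ lies in degree $0$ by hypothesis, and satisfies \eqref{star} in case (ii). Lemma \ref{ends} still applies to the other ends.

It then served to show that $a_n$ is a unit. If it is not, the torsion submodule $N/a_nN$ of $\HH^n(C)$ maps onto $\overline N$. Since $[N]=v_n$, the head of $E_n$ is a composition factor of $\overline N$. This contradicts the hypothesis, because $E_n$ is not an edge at $\exc$ for $n\geq1$.
\end{proof}

\begin{thm}\label{uncond}
The conclusions of Theorem \ref{main} hold without assuming $\mathrm{(S)}$. Moreover, $\mathrm{(S)}$ is true.
\end{thm}

\begin{proof}
Take $C'$ and the $C_\lambda$ minimal, and let $C$ be their sum. A composition factor $S$ of the torsion of $\HH^\bullet(C)$ is cuspidal by (T). The terms of $\overline C$ are injective and its differential kills the socles, so
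\[
\Hom_{D^b(kG)}(S,\overline C[n])=\Hom_{kG}(S,\overline C{}^{\,n}).
\]
By (M), the projective cover of $S$ does not occur outside degree $0$. Lemma \ref{variant} thus allows the use of Proposition \ref{geodesic}(i), which is all we needed to prove Theorem \ref{main}(i). By that statement and Lemma \ref{hc}, every edge with cuspidal head is an edge at $\exc$. So Lemma \ref{variant} allows the use of Proposition \ref{geodesic}(ii) as well, and Theorem \ref{main}(ii) follows.

To prove (S), it suffices to show that each differential $f_n$ of $R(\chi_\lambda)$ has torsion-free cokernel. Let $N'$ be the largest sublattice of $E_n$ with character $v_n$. It contains the image of $f_n$, and $E_n/N'$ is torsion-free. The node $v_n$ lies on exactly two edges, so the submodule $\overline{N'}$ of $\overline{E_n}$ has length two. The image of $\overline{f_n}$ is non-zero, so it has the head of $\overline{E_{n-1}}$ and the socle of $\overline{E_n}$ as distinct composition factors. It is therefore equal to $\overline{N'}$, and the image of $f_n$ is $N'$ by Nakayama's lemma.
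\end{proof}

\end{document}
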